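\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\p{\partial}
\def\ve{\varepsilon}
\def\tr{\mathop{\rm tr}}
\def\T{\mathsf T}
\def\D{\mathcal D}

\begin{document}

\title{The discrete time spin Calogero-Moser model and\\ the nested Bethe ansatz at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the discrete time Calogero-Moser model with $N$-component spins is a limit of the nested Bethe equations of the $U_q(\widehat{gl}_d)$ spin chain, in which $q$ tends to a root of unity of order $N$. Particles are exact strings of Bethe roots, spins describe the internal structure of the strings, and one time step consists of $N$ levels of nesting. Every solution on a finite time interval arises in this way. We then establish a quantum-classical duality for the spin model and, for prime $N$, count the states that take part in it.
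\end{abstract}

\section{Introduction}

The time discretization of the Calogero-Moser system found by Nijhoff and Pang \cite{NP} has a second life in quantum theory. Its equations of motion
\begin{equation}\label{I1}
\sum_j\frac{1}{x_i(p)-x_j(p+1)}+\sum_j\frac{1}{x_i(p)-x_j(p-1)}=2\sum_{j\neq i}\frac{1}{x_i(p)-x_j(p)}
\end{equation}
become the nested Bethe equations of the Gaudin model if the time $p$ is read as the level of nesting and the number of particles is allowed to depend on $p$. The discrete Ruijsenaars-Schneider model is related to the XXX and XXZ chains in the same way \cite{NRK,KLWZ}. A closely related statement is the quantum-classical duality \cite{MTV,GZZ,BLZZ}: the inhomogeneities of a quantum chain are coordinates of classical particles, the eigenvalues of its Hamiltonians are their velocities, and the twist fixes the spectrum of the classical Lax matrix. The duality is still being extended, recently beyond type A \cite{KSS}. As far as we know, its classical side has always been spinless.

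In the spin Calogero-Moser model \cite{GH,KBBT} each particle carries a rank one projector $S_i=a_ib_i^T$ in $\mathbb C^N$. Zabrodin \cite{Z} discretized this model using the matrix KP hierarchy (see \cite{PZ} for the trigonometric case) and obtained the equations
\begin{equation}\label{I2}
\sum_j\frac{\tr S_i(p)S_j(p+1)}{x_i(p)-x_j(p+1)}+\sum_j\frac{\tr S_i(p)S_j(p-1)}{x_i(p)-x_j(p-1)}=2\sum_{j\neq i}\frac{\tr S_i(p)S_j(p)}{x_i(p)-x_j(p)}
\end{equation}
together with equations for the spins. He left open the question of what they mean for the Bethe ansatz.

The answer given here involves roots of unity. When $q^N=1$, Bethe roots can form exact strings $\{y:y^N=x_i\}$, and the Bethe equations for such roots read $0=0$ \cite{Baxter}. For the spin-$\frac12$ chain, Fabricius and McCoy \cite{FM} found the missing equations for the centres $x_i$ by expanding to second order around the root of unity; see \cite{MLP} for later developments. On the many-body side, Uglov \cite{Uglov} obtained the eigenfunctions of the quantum spin Calogero-Sutherland model from Macdonald polynomials at a root of unity. Our limit is a classical relative of his.

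Let $q$ tend to a primitive $N$th root of unity, and let the twist tend to the diagonal matrix that repeats all $N$th roots of unity cyclically. We call a family of Bethe states \emph{regular} if its Baxter polynomials have a finite limit. Our results are as follows.
\begin{itemize}
\item In a regular family, all roots on the levels $N,2N,3N,\ldots$ form exact strings. If the centres are in general position, they obey the equations of \cite{Z}, possibly with an external field, and the spins are read off from the neighbouring levels (Theorem \ref{T1}).
\item Every solution of these equations on a finite time interval is a limit of Bethe states (Theorem \ref{T2}).
\item For a chain whose inhomogeneities tend to $n$ strings, the regular states correspond one-to-one to states of $n$ classical particles with spin and with prescribed integrals of motion (Theorems \ref{T3} and \ref{T4}). For prime $N$ we find their number in every weight space. In the weight $(1,\ldots,1)$ the number $n!$ of the spinless theory is replaced by $\binom{2N-2}{N-1}^n(n!)^N$.
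\end{itemize}

Section 2 recalls the two systems of equations. In section 3 we pass to the limit and prove the first two results. Section 4 is devoted to the duality. The appendix shows that regularity follows from the formation of generic strings, and it contains the counting argument.

\section{The nested Bethe equations and the discrete time spin model}

Fix $N\geq2$ and a primitive $N$th root of unity $\zeta$. Fix numbers $\kappa_1,\ldots,\kappa_d$ such that no difference $\kappa_k-\kappa_l$ is a non-zero integer. Put
$$
q=\zeta e^{\ve/N},\qquad x=y^N,\qquad \lambda_k=\kappa_k+\frac{k-1}{N},\qquad g_k=\zeta^{k-1}e^{\ve\lambda_k}.
$$
The $g_k$ are the twist parameters. The choice $\kappa=0$, that is, $g_k=q^{k-1}$, is allowed. Given Baxter polynomials $P_k(y)$ with $P_k(0)=1$ and $\deg P_k\leq m_k$, set
$$
f_k(y)=x^{\lambda_k}P_k(y),\qquad x^{\lambda_k}:=x^{\kappa_k}y^{k-1}.
$$
Let $\T$ be the shift $y\to qy$, with $\T x^{\kappa}=e^{\ve\kappa}x^\kappa$. For small $\ve\neq0$ the $q$-Wronskians
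\begin{equation}\label{W}
W_k=\det_{0\leq j<k,\;1\leq l\leq k}\bigl(\T^jf_l\bigr)=\prod_{l<l'\leq k}(g_{l'}-g_l)\;x^{\lambda_1+\ldots+\lambda_k}\,Q_k(y)
\end{equation}
define polynomials $Q_k$ with $Q_k(0)=1$. We put $Q_0=1$.

Let $\tilde W_k$ be $W_k$ with $f_k$ replaced by $f_{k+1}$. The Jacobi identity reads $W_k\,\T\tilde W_k-\tilde W_k\,\T W_k=W_{k+1}\,\T W_{k-1}$. Evaluating it at $t$ and $t/q$, where $t$ is a root of $Q_k$, gives
\begin{equation}\label{BE}
g_{k+1}\,Q_{k-1}(qt)\,Q_k(t/q)\,Q_{k+1}(t)+g_k\,Q_{k-1}(t)\,Q_k(qt)\,Q_{k+1}(t/q)=0 .
\end{equation}
These are the nested Bethe equations of the twisted $U_q(\widehat{gl}_d)$ chain with $m_1+\ldots+m_d$ sites, whose inhomogeneities are the roots of $Q_d$. (Our $q$ is the square of the usual one. The form used in \cite{BLZZ} differs by the order of the levels, shifts of the roots and powers of $q$ in the twist.) For a root $t$ of $Q_k$ put
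$$
H(t)=g_k\,Q_{k-1}(t)/Q_{k-1}(qt).
$$
For $k=d$ this is the eigenvalue of the non-local Hamiltonian attached to the site $t$, up to a factor depending only on the inhomogeneities and $q$.

We call the tuple $(P_k)$ a \emph{Bethe state} of weight $m$. This Wronskian form of the Bethe equations goes back to \cite{KLWZ}, and for rational chains it is known to be complete \cite{CLV}. All our statements concern these equations. The quantum operators serve only to interpret them.

We turn to the classical model. Suppose that at each time $p=1,\ldots,M$ there are finitely many particles with positions $x_i(p)$ and spins $S_i(p)=a_ib_i^T$, where $b_i^Ta_i=1$. Spin indices run over $0,\ldots,N-1$. The positions at one time are distinct and differ from those at the adjacent times. Allowing for a matrix external field $U_p(x)$, put
$$
J_0=0,\qquad J_p(x)=U_p(x)+\sum_i\frac{S_i(p)}{x-x_i(p)},\qquad Y_p=J_{p+1}-J_p .
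$$
Let $J_p^{(i)}$ be the value of $J_p$ at $x_i=x_i(p)$ after its pole there has been subtracted. A \emph{trajectory} is a solution of
\begin{align}
b_i^T\bigl(J_{p-1}(x_i)-J_p^{(i)}\bigr)&=v_i\,b_i^T,\qquad 1\leq p\leq M,\label{E1}\\
\bigl(J_p^{(i)}-J_{p+1}(x_i)\bigr)a_i&=v_i\,a_i,\qquad 1\leq p<M,\label{E2}
\end{align}
with some numbers $v_i=v_i(p)$. For $U_p=0$ these are the equations of motion of \cite{Z}, where $v_i$ appears as $\frac12\dot x_i+\mu$. Eliminating $v_i$ gives (\ref{I2}).

Put $\eta=x-x_i(p)$ and $\p=\p_x$. Then $Y_{p-1}=S_i/\eta+Y^-+O(\eta)$ and $Y_p=-S_i/\eta+Y^++O(\eta)$, where $Y^-=J_p^{(i)}-J_{p-1}(x_i)$ and $Y^+=J_{p+1}(x_i)-J_p^{(i)}$. Therefore
\begin{equation}\label{pair}
(\p-Y_p)(\p-Y_{p-1})=\frac{Y^+S_i-S_iY^-}{\eta}+\mbox{an operator regular at }\eta=0 .
\end{equation}
So equations (\ref{E1}) and (\ref{E2}) together say exactly that this product has no pole at $x_i(p)$. This is the matrix version of the description of the Gaudin Bethe equations by factorized operators \cite{MV}.

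\section{Exact strings as particles with spin}

A function of $y$ is the same as a vector function of $x$. Write $f_k=\sum_\alpha y^\alpha F_k^\alpha(x)$, with $F_k$ a column of size $N$. Let ${\bf W}_p$ be the $Np\times Np$ block Wronskian matrix $(\p^jF_k)$, where $0\leq j<p$ and $k\leq Np$. Let
\begin{equation}\label{Dp}
\D_p=\p^p-J_p(x)\,\p^{p-1}+\ldots
\end{equation}
be the monic matrix operator that annihilates $F_1,\ldots,F_{Np}$. We shall see that its coefficient $J_p$ is the function of section 2.

Put $\theta=x\p$. If $k-1+s=Nj+\alpha$ with $0\leq\alpha<N$, we say that the pair $(k,s)$ has \emph{residue} $\alpha$ and \emph{exponent} $e(k,s)=\kappa_k+j$.

\begin{lemma}\label{L1}
Let $Np\leq d$.

{\rm(i)} The polynomials $Q_k$ are holomorphic in $(P,\ve)$ at $\ve=0$. At $\ve=0$,
$$
Q_{Np}(y)=\tau_p(y^N),\qquad\mbox{where}\quad \det{\bf W}_p={\rm const}\cdot x^{\kappa_1+\ldots+\kappa_{Np}}\,\tau_p(x),\quad \tau_p(0)=1,
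$$
and the constant is non-zero.

{\rm(ii)} Written as a polynomial in $\theta$, the operator $x^p\D_p$ has rational coefficients that are regular at $x=0$. Its value $R_0(\theta)$ at $x=0$ is lower triangular, with $R_0^{\alpha\alpha}(z)=\prod(z-e(k,0))$. The product is over the $k\leq Np$ for which $(k,0)$ has residue $\alpha$.

{\rm(iii)} If $N\deg\tau_p=m_1+\ldots+m_{Np}$, the coefficients are also regular at $x=\infty$. The value $R_\infty(\theta)$ there is upper triangular, and its diagonal is given by the same formula with $(k,m_k)$ in place of $(k,0)$.
\end{lemma}

\begin{proof}
(i) Put $\Delta=(\T^N-1)/(N\ve)$. In (\ref{W}) replace the row $\T^{\beta+Nj}f$, $0\leq\beta<N$, by the row $\T^\beta\Delta^jf$, which we label $(\beta,j)$. The new determinant is $\hat W_k=(N\ve)^{-\nu}W_k$, where $\nu$ is the number of pairs $l<l'\leq k$ with $l\equiv l'\pmod N$. It is holomorphic at $\ve=0$. By the assumption on $\kappa$, the product $\prod(g_{l'}-g_l)$ vanishes to order exactly $\nu$. Hence $Q_k$ is holomorphic.

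At $\ve=0$ the $N$ rows with a given $j$ become
\begin{equation}\label{rows}
V(y)\,(\theta+\rho)^jF,\qquad V_{\beta\alpha}(y)=(\zeta^\beta y)^\alpha,\qquad \rho={\rm diag}(\alpha/N).
\end{equation}
For $k=Np$ the whole matrix is thus ${\bf W}_p$ multiplied on the left by a block lower triangular matrix with diagonal blocks $x^jV(y)$. The determinant of this factor is a non-zero multiple of $y^{k(k-1)/2}$. This proves (i).

(ii) We have $F_k=x^{e(k,0)}(u_k+O(x))$. If $(k,0)$ has residue $\alpha$, the first non-zero component of $u_k$ is $u_k^\alpha=1$. Sort the rows and columns of the polynomial matrix $(x^{-e(k,0)}\theta^jF_k)$ by residue. At $x=0$ it is block triangular with Vandermonde blocks on the diagonal, so it is invertible. Hence the coefficients are rational and regular at $0$, and $R_0(\theta)$ annihilates the functions $x^{e(k,0)}u_k$. Those of residue at least $\alpha$ take values in the span of the last $N-\alpha$ basis vectors and have an invertible block Wronskian there. So $R_0$ preserves this span, and its diagonal is as stated.

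(iii) The coefficient of $y^{m_1+\ldots+m_{Np}}$ in $Q_{Np}$ is the product of the coefficients of $y^{m_k}$ in $P_k$, multiplied by
$$
\prod_{l<l'\leq Np}\frac{g_{l'}q^{m_{l'}}-g_lq^{m_l}}{g_{l'}-g_l}.
$$
The number of congruent pairs among $Np$ integers is smallest when every residue occurs $p$ times. So a non-zero limit forces three things: $\deg P_k=m_k$; each residue occurs $p$ times among the pairs $(k,m_k)$; and pairs with equal residues have different exponents. The proof of (ii) now applies at infinity, with the order of the components reversed.
\end{proof}

Consider a sequence of Bethe states with $\ve\to0$ in which $P_1,\ldots,P_{NM}$ converge. This is what we mean by a regular family. If $d>NM$, nothing is assumed about the remaining polynomials. By Lemma \ref{L1}, the roots on the level $k=Np$ that stay finite tend to exact strings, so both terms of (\ref{BE}) vanish in the limit.

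For a simple root $x_i=y_i^N$ of $\tau_p$, label the roots of $Q_k$ near its string so that $t_\gamma\to\zeta^\gamma y_i$, with $\gamma$ taken modulo $N$. The deviations of the string and the Fourier components of the spin are
$$
\delta_\gamma=\log\frac{qt_\gamma}{t_{\gamma+1}},\qquad
\hat a_i^\gamma=\sum_\alpha(\zeta^\gamma y_i)^\alpha a_i^\alpha,\qquad
\hat b_i^\gamma=\frac1N\sum_\alpha(\zeta^\gamma y_i)^{-\alpha}b_i^\alpha .
$$
Note that $\sum_\gamma\delta_\gamma=\ve$ and $\sum_\gamma\hat a_i^\gamma\hat b_i^\gamma=1$.

\begin{theorem}\label{T1}
In a regular family, suppose that $\tau_1,\ldots,\tau_M$ have simple roots and that consecutive ones are coprime.

{\rm(a)} The roots $x_i(p)$ of $\tau_p$, with the residues $S_i(p)$ of $J_p$ as spins, form a trajectory in the field $U_p=K_p/x+E_p(x)$. Here $K_p$ is a constant lower triangular matrix and $E_p$ is a polynomial. If $\kappa=0$, then $K_p=0$. If $N\deg\tau_p=m_1+\ldots+m_{Np}$, so that no root of this level escapes to infinity, then $E_p=0$.

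{\rm(b)} On the level $k=Np$,
\begin{equation}\label{dev}
\delta_\gamma/\ve\to\hat a_i^\gamma\,\hat b_i^\gamma .
\end{equation}
The vector $(\zeta^\gamma Q_{k-1}(t_{\gamma+1}))_\gamma$ tends to a multiple of $\hat b_i$. For $p<M$ the vector $(Q_{k+1}(t_\gamma))_\gamma$ tends to a multiple of $\hat a_i$.

{\rm(c)} If the limit of $Q_{k-1}$ has no zero on the string, then $H(t_\gamma)\to\hat b_i^{\gamma-1}/\hat b_i^\gamma$ and
\begin{equation}\label{vel}
\frac1{N\ve}\log\prod_\gamma H(t_\gamma)\to p-1-x_iv_i-\sum_{j\neq i}\frac{x_i}{x_i-x_j}+\frac1N\sum_\alpha\alpha\,a_i^\alpha b_i^\alpha .
\end{equation}
\end{theorem}

\begin{proof}
(a) The lower coefficients of $\D_p$ form the matrix $-(\p^pF)\,{\bf W}_p^{-1}$. At a simple zero $x_i$ of $\det{\bf W}_p$ this matrix has a simple pole whose residue has rank at most one. Since $\tr J_p=\p\log\det{\bf W}_p$, the residue of $J_p$ has trace $1$. It is therefore of the form $a_ib_i^T$ with $b_i^Ta_i=1$, and the residues of all the coefficients have their image in $\mathbb Ca_i$. The statements about $U_p$ follow from Lemma \ref{L1}. For $\kappa=0$, note that the $F_k$ are polynomials and ${\bf W}_p(0)$ is invertible.

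Right division gives $\D_{p+1}=(\p-Y_p)\D_p$, because the remainder has order less than $p$ and annihilates $F_1,\ldots,F_{Np}$. For $p<M$ the product (\ref{pair}) is the quotient of the monic operators $\D_{p+1}$ and $\D_{p-1}$. Both are regular at $x_i(p)$, so (\ref{E1}) and (\ref{E2}) hold.

For any $p\leq M$ put $k=Np$ and $\phi=\D_{p-1}(F_{k-N+1},\ldots,F_k)$. This matrix is holomorphic at $x_i$ and solves $\p\phi=Y_{p-1}\phi$. Its determinant $\det{\bf W}_p/\det{\bf W}_{p-1}$ has a simple zero. The equation $\p\phi^{-1}=-\phi^{-1}Y_{p-1}$ shows that every row of $\phi^{-1}$ has the form
\begin{equation}\label{G}
G=c\,b_i^T/\eta+G_0+O(\eta),\qquad -c\,b_i^TY^-=(G_0a_i)\,b_i^T .
\end{equation}
Some row has $c\neq0$. This gives (\ref{E1}) for $p=M$ as well, and shows that $G_0a_i=cv_i$ for every row.

(b) The operator $\T$ sends the row $(\beta,j)$ of $\hat W_k$ to $(\beta+1,j)$ if $\beta<N-1$. It sends $(N-1,j)$ to $(0,j)+N\ve\,(0,j+1)$. Hence, away from the roots,
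$$
\T\hat W_k/\hat W_k=\pm\bigl(1+N\ve\,C(y)+O(\ve^2)\bigr),
$$
where $C$ is the coefficient of $(0,p-1)$ in the expansion of $(0,p)$ in the rows of $\hat W_k$. By (\ref{rows}), the limit of $C$ is $\bigl(V(xJ_p+{\rm const})V^{-1}\bigr)_{00}$. So $C(y)/y$ has residue $\hat a_i^\gamma\hat b_i^\gamma/N$ at $\zeta^\gamma y_i$.

Near this point $\T\hat W_k/\hat W_k$ has one pole $t_\gamma$ and one zero $t_\gamma e^{-\delta_\gamma}$. The integral of its logarithm against $dy/(2\pi iy)$ over a small circle is therefore $\delta_\gamma$. This proves (\ref{dev}). The argument uses only that $x_i$ is a simple root of $\tau_p$.

The ratio $\hat W_{k+1}/\hat W_k$ is a Schur complement, and it tends to $x^p\sum_\alpha y^\alpha(\D_pF_{k+1})^\alpha$. The residue of $\D_pF_{k+1}$ at $x_i$ is a multiple of $a_i$, and $x^{\lambda_{k+1}}$ is constant on the string. This gives the statement about $Q_{k+1}$.

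The ratio $\hat W_{k-1}/\hat W_k$ is the last diagonal entry of the inverse matrix, and the last diagonal block of ${\bf W}_p^{-1}$ is $\phi^{-1}$. With $G$ the last row of $\phi^{-1}$, we obtain at $\ve=0$
\begin{equation}\label{Qm}
Q_{k-1}(y)={\rm const}\cdot x^{\lambda_k+1-p}\,\tau_p(x)\sum_\alpha G^\alpha(x)\,(y/\zeta)^{-\alpha}.
\end{equation}
Since $x^{\lambda_k+1-p}=x^{\kappa_k+1}/y$, the statement about $Q_{k-1}$ follows from (\ref{G}).

(c) The first limit follows from (b) and $g_k\to\zeta^{-1}$. For the second, use $qt_\gamma=t_{\gamma+1}e^{\delta_\gamma}$, $g_k^N=e^{N\ve\lambda_k}$ and (\ref{dev}). The left side of (\ref{vel}) tends to
$$
\lambda_k-\frac1N\sum_\gamma\hat a_i^\gamma\hat b_i^\gamma\,\bigl(y\p_y\log Q_{k-1}\bigr)(\zeta^{\gamma+1}y_i).
$$
Substitute (\ref{Qm}) and (\ref{G}), and use $\sum_\gamma\hat a_i^\gamma(\zeta^\gamma y_i)^{-\alpha}=Na_i^\alpha$ and $G_0a_i=cv_i$. The sum over $\gamma$ equals
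$$
N(\lambda_k+1-p)+N\sum_{j\neq i}\frac{x_i}{x_i-x_j}+Nx_iv_i-\sum_\alpha\alpha\,a_i^\alpha b_i^\alpha ,
$$
which gives (\ref{vel}).
\end{proof}

Thus the deviations of a string, which appear as auxiliary unknowns in \cite{FM}, are the diagonal entries of its spin in the Fourier basis.

For the converse we assume $x_i(p)\neq0$, which can be arranged by a translation.

\begin{theorem}\label{T2}
{\rm(a)} Every trajectory with $U_p=0$ is obtained, as in Theorem \ref{T1}, from a regular family with $d=NM$ and $g_k=q^{k-1}$.

{\rm(b)} Let $M\geq2$ and drop equation (\ref{E1}) at $p=1$, so that the evolution need not start from the empty configuration. Every solution with $U_p=0$ is then obtained from Bethe states whose polynomials $P_k$ have growing degrees and converge locally uniformly. The particles are the strings that stay at a finite distance.
\end{theorem}

\begin{proof}
(a) Define $\D_p=(\p-Y_{p-1})\cdots(\p-Y_0)$, which has the form (\ref{Dp}). By (\ref{pair}) and induction on $p$, its only finite singular points are the $x_i(p)$.

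Near such a point substitute $\phi=(1-S_i+\eta S_i)\psi$ in $\p\phi=Y_{p-1}\phi$. The only singular term in the equation for $\psi$ is $S_iY^-(1-S_i)/\eta$, and it vanishes by (\ref{E1}). So $\phi$ is holomorphic. Since $\D_{p-1}$ is regular at $x_i(p)$, all solutions of $\D_pF=0$ are entire. They are polynomials, because $Y_p=O(1/x)$ at infinity.

The operator $\D_{p+1}$ is regular at $0$. For $k-1=Np+\alpha$ we can therefore take $F_k$ to be its solution that equals $x^p$ times the $\alpha$th basis vector, up to $O(x^{p+1})$. Then $f_k=y^{k-1}P_k(y)$ with $P_k(0)=1$, and $F_1,\ldots,F_{Np}$ span the kernel of $\D_p$. Use these $P_k$ for all $\ve$. The formula for $\tr J_p$ gives $\tau_p=\prod_i(1-x/x_i(p))$, so Theorem \ref{T1} returns the given trajectory.

(b) Choose a matrix polynomial $U(x)$ with
$$
U(x_i)=-v_i-\sum_{j\neq i}\frac{S_j}{x_i-x_j}
$$
at the particles of time $1$. In the field $U_p=U$, $p\geq1$, equation (\ref{E1}) holds at $p=1$, and $U$ cancels from all the other equations. The construction in (a) now gives entire functions $P_k$. Replace them by Taylor polynomials whose degrees grow as $\ve\to0$. The limits (\ref{rows}) hold locally uniformly, and the computations for the strings in the proof of Theorem \ref{T1} use nothing more.
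\end{proof}

Part (b) covers the solutions with a constant number of particles studied in \cite{Z}. In both parts, some Bethe roots may escape to infinity.

\section{Quantum-classical duality for the spin model}

From now on $d=NM$ and $m_1+\ldots+m_d=Nn$. A \emph{classical state} is an unordered collection of $n$ particles $(x_i,v_i,S_i)$ with distinct non-zero $x_i$. Put $X={\rm diag}(x_i)$. Let $A$ and $B$ be the $n\times N$ matrices with rows $a_i^T$ and $b_i^T$, and let ${\bf A}^\alpha$ and ${\bf B}^\alpha$ be their columns. Up to a scalar shift, the Lax matrix of \cite{Z} is
$$
L_{ij}=-v_i\,\delta_{ij}-(1-\delta_{ij})\frac{b_i^Ta_j}{x_i-x_j}.
$$
Define a chain of matrices by
\begin{equation}\label{La}
L_{N-1}=M-1+XL,\qquad L_{\alpha-1}=L_\alpha+{\bf B}^\alpha{\bf A}^{\alpha T}\quad(0\leq\alpha<N).
\end{equation}
Comparing entries shows that the chain closes:
\begin{equation}\label{close}
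L_{-1}=L_{N-1}+BA^T=X^{-1}L_{N-1}X+1 .
\end{equation}

In the coordinates $\log x_i$, the function $\frac12\tr(XL)^2$ is the Hamiltonian of the trigonometric spin Calogero-Moser model. The coefficients of the polynomials $\det(z-L_\alpha)$, $0\leq\alpha<N$, are functions of its standard integrals $\tr(XL)^j$ and $A^T(XL)^jB$. There are $Nn$ of them, which is half the dimension of the phase space.

Think of the pairs $(k,s)$ with $0\leq s<m_k$ as the boxes of a diagram with rows of lengths $m_k$. Put
$$
\chi_\alpha(z)=\prod_{\mbox{\scriptsize boxes of residue }\alpha}\bigl(z-e(k,s)\bigr),\qquad \chi_{-1}(z)=\chi_{N-1}(z-1).
$$
Let $R_0^{\alpha\alpha}$ and $R_\infty^{\alpha\alpha}$ be the products in Lemma \ref{L1} for $p=M$. Cancellation along the rows gives
\begin{equation}\label{tel}
\chi_{\alpha-1}/\chi_\alpha=R_\infty^{\alpha\alpha}/R_0^{\alpha\alpha}.
\end{equation}
We say that a classical state has \emph{weight} $m$ if, for $0\leq\alpha<N$,
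\begin{equation}\label{wt}
\det(z-L_\alpha)=\chi_\alpha(z)\quad\mbox{and}\quad
\pi^\alpha(z)=R_0^{\alpha\alpha}(z)\,(z-L_\alpha)^{-1}{\bf B}^\alpha\ \mbox{ is a polynomial}.
\end{equation}
If all $m_k=1$, then $R_0^{\alpha\alpha}=\chi_\alpha$ and the second condition is automatic. In that case (\ref{wt}) is simply a level set of the integrals of motion, and every generic level set occurs for a suitable twist.

Let $\mathcal U$ be the set of tuples $(P_k)$ for which $\tau_M$ has $n$ distinct roots.

\begin{theorem}\label{T3}
{\rm(a)} Every point of $\mathcal U$ defines a classical state of weight $m$. Its $x_i$ and $S_i$ are the non-zero poles and the residues of $J_M$. Its $v_i$ is given by (\ref{E1}) whenever $\tau_{M-1}(x_i)\neq0$.

{\rm(b)} If $\kappa_k-\kappa_l\notin\mathbb Z$ for all $k\neq l$, this is a bijection of $\mathcal U$ onto the set of classical states of weight $m$.
\end{theorem}

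\begin{proof}
(a) We use the method of pole expansions \cite{KBBT,Z}. By Lemma \ref{L1} and the first paragraph of the proof of Theorem \ref{T1},
\begin{equation}\label{op}
x^M\D_M=R_0(\theta)-\sum_i\frac{x}{x-x_i}\,a_i\,\pi_i(\theta),
\end{equation}
where $\pi_i(z)=b_i^Tz^{M-1}+\ldots$ is a row of polynomials. For every solution $F$, the function $\pi_i(\theta)F$ vanishes at $x_i$. Since ${\bf W}_M(x_i)$ has corank one, every row of degree less than $M$ with this property is a multiple of $\pi_i$.

Apply (\ref{op}) to $F$, let $x\to x_i$, and multiply by $b_i^T$. We find that
$$
b_i^TR_0(z)-z\,\pi_i(z)-\sum_{j\neq i}\frac{x_i\,b_i^Ta_j}{x_i-x_j}\,\pi_j(z)
$$
is such a row. Write it as $(x_iv_i+1-M)\,\pi_i(z)$, which defines $v_i$. If $\tau_{M-1}(x_i)\neq0$, then $\pi_i(\theta)$ is the value of $b_i^Tx^{M-1}\D_{M-1}$ at $x_i$, and the coefficient of $z^{M-1}$ in this identity is equation (\ref{E1}).

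Let $\pi$ be the matrix with rows $\pi_i$ and columns $\pi^\alpha$. The identity just obtained and the value of (\ref{op}) at infinity give
\begin{equation}\label{lax}
(z-L_{N-1})\,\pi=BR_0,\qquad A^T\pi=R_0-R_\infty .
\end{equation}
By triangularity, $R_0^{\beta\alpha}=0$ for $\beta<\alpha$ and $R_0^{\beta\alpha}={\bf A}^{\beta T}\pi^\alpha$ for $\beta>\alpha$. So the $\alpha$th column of the first equation reads $(z-L_\alpha)\pi^\alpha=R_0^{\alpha\alpha}{\bf B}^\alpha$. This is the second condition in (\ref{wt}). Next,
\begin{equation}\label{ratio}
\frac{\det(z-L_{\alpha-1})}{\det(z-L_\alpha)}=1-{\bf A}^{\alpha T}(z-L_\alpha)^{-1}{\bf B}^\alpha=\frac{R_\infty^{\alpha\alpha}}{R_0^{\alpha\alpha}} .
\end{equation}
By (\ref{tel}), the rational function $\det(z-L_\alpha)/\chi_\alpha(z)$ does not depend on $\alpha$. By (\ref{close}) it is periodic in $z$. It is a ratio of monic polynomials, so it equals $1$.

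(b) Given a state of weight $m$, define $\pi^\alpha$ by (\ref{wt}). Complete $R_0$ to a lower triangular matrix by $R_0^{\beta\alpha}={\bf A}^{\beta T}\pi^\alpha$ for $\beta>\alpha$. Then (\ref{lax}) holds with an upper triangular $R_\infty$, and its diagonal is the required one by (\ref{tel}) and (\ref{ratio}).

Let $F$ be a local solution of the operator (\ref{op}), and put $\psi=(1-X/x)^{-1}\pi(\theta)F$. Then $R_0(\theta)F=A^T\psi$, and (\ref{lax}) gives
$$
(\theta-L_{N-1})(1-X/x)\,\psi=BA^T\psi .
$$
By (\ref{close}) this reduces to $\theta\psi=L_{-1}\psi$. Hence $\psi$, and with it $F$, has no singularity at the points $x_i$.

The singular points $0$ and $\infty$ are regular. At each of them there is exactly one exponent in each class $\kappa_k+\mathbb Z$. The series solution with exponent $e(k,0)$ at $0$ is therefore $x^{\kappa_k}$ times a polynomial, and its exponent at infinity is $e(k,m_k)$. Its extreme coefficients are null vectors of the triangular matrices $R_0(e(k,0))$ and $R_\infty(e(k,m_k))$. After normalization it thus corresponds to $f_k=x^{\lambda_k}P_k(y)$ with $P_k(0)=1$ and $\deg P_k=m_k$.

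The formula for $\tr J_M$ shows that $(P_k)\in\mathcal U$, and (a) returns the original state. The map is injective because the state determines the operator (\ref{op}), and the operator determines the $P_k$.
\end{proof}

Together with Theorem \ref{T1}(b,c), part (a) is the spin version of the duality of \cite{GZZ,BLZZ}. The inhomogeneities give the positions and the products $\hat a_i^\gamma\hat b_i^\gamma$. The eigenvalues $H(t)$ give the rest of the spins at leading order and the velocities at the next order. The twist and the weight fix the spectra of the Lax matrices.

We now fix the quantum chain and ask for all its regular states. Take $y_1,\ldots,y_n$ and numbers $\sigma_{i\gamma}$ with $\sum_\gamma\sigma_{i\gamma}=1$. Let the $Nn$ inhomogeneities be
\begin{equation}\label{inh}
t_{i0}=y_i,\qquad t_{i,\gamma+1}=q\,e^{-\ve\sigma_{i\gamma}}\,t_{i\gamma}.
\end{equation}
A \emph{tableau} is a filling of the boxes by $1,\ldots,n$, weakly increasing along each row, in which each number occupies exactly one box of each residue. Let $r_i$ be the number of rows that contain $i$.

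\begin{theorem}\label{T4}
Let $\kappa_k-\kappa_l\notin\mathbb Z$ for all $k\neq l$, and let $y_i$ and $\sigma_{i\gamma}$ be generic. The Bethe states of weight $m$ of the chain (\ref{inh}) that stay bounded as $\ve\to0$ form finitely many branches, holomorphic at $\ve=0$. These branches correspond one-to-one to the classical states of weight $m$ with
$$
x_i=y_i^N,\qquad\hat a_i^\gamma\hat b_i^\gamma=\sigma_{i\gamma}.
$$
If $N$ is prime, their number is
\begin{equation}\label{count}
\sum_{\rm tableaux}\ \prod_{i=1}^n\binom{N+r_i-2}{N-1}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\tilde{\mathcal U}$ be the covering of $\mathcal U$ obtained by ordering the roots $x_i$ and choosing their $N$th roots $y_i$. If it is not empty, it is smooth of dimension $Nn$. By Lemma \ref{L1}, the roots $t_{i\gamma}$ of $Q_d$ are holomorphic near $\tilde{\mathcal U}\times\{\ve=0\}$, and the deviations $\delta_{i\gamma}$ vanish at $\ve=0$. So the map
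$$
\Phi_\ve(P)=(t_{i0},\,\delta_{i\gamma}/\ve)
$$
to the $Nn$-dimensional space of the data $(y,\sigma)$ is holomorphic at $\ve=0$. By (\ref{dev}), $\Phi_0=(y_i,\hat a_i^\gamma\hat b_i^\gamma)$.

The map $\Phi_0$ is algebraic, so its generic fibre consists of finitely many non-degenerate points. By the implicit function theorem each of them continues to exactly one branch of solutions of $\Phi_\ve=(y,\sigma)$. Conversely, every limit point of Bethe states of the chain (\ref{inh}) has $\tau_M=\prod_i(1-x/y_i^N)$ and lies in this fibre. Theorem \ref{T3} identifies the fibre with the stated classical states. They are counted in the appendix.
\end{proof}

If all $m_k=1$, there are $(n!)^N$ tableaux and all $r_i=N$. This gives the number quoted in the introduction. For $N=d=2$, formula (\ref{count}) is the coefficient of $z_1^{m_1}z_2^{m_2}$ in $(z_1^2+2z_1z_2+z_2^2)^n$. This is the dimension $\binom{2n}{m_1}$ of the whole weight space. In general only some of the states are regular.

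\section{Conclusion}

The discrete time spin Calogero-Moser equations are the conditions that replace the nested Bethe equations at a root of unity when every $N$th level consists of exact strings. The reason is that a $q$-Wronskian of scalar functions of $y$ turns into a block Wronskian of vector functions of $y^N$. The same limit extends the quantum-classical duality to particles with spin, and the twist and the weight then fix $Nn$ classical integrals.

Several questions remain open. We have not described the states whose Baxter polynomials diverge. The counting formula is proved only for prime $N$ and non-integer differences $\kappa_k-\kappa_l$. In particular it does not cover $\kappa=0$, although Theorems \ref{T1}, \ref{T2} and \ref{T3}(a) do. Finally, the limit in Lemma \ref{L1}(i) is local, so we expect it to have an analogue for the elliptic Bethe equations at torsion points.

\section*{Appendix}
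\def\theequation{A\arabic{equation}}
\setcounter{equation}{0}

\subsection*{Generic strings imply regularity}

The hypothesis of Theorem \ref{T1} can be checked on the Bethe roots themselves.

\begin{proposition}
Consider Bethe states of fixed weight with $\ve\to0$, in which all roots of $Q_1,\ldots,Q_{NM}$ have finite non-zero limits. Suppose that on each level $Np$ the roots tend to strings with distinct centres and $\delta_\gamma=O(\ve)$. Suppose also that no limiting root of a level $k\leq NM$ with $0<|k-Np|\leq N$ lies on these strings. Then $P_1,\ldots,P_{NM}$ are bounded, so a subsequence is regular.
\end{proposition}

\begin{proof}
The monic difference operator that annihilates $f_1,\ldots,f_k$ is
$$
\mathsf D_k=(\T-\Lambda_k)\cdots(\T-\Lambda_1),\qquad
\Lambda_k(y)=g_k\,\frac{Q_k(qy)\,Q_{k-1}(y)}{Q_k(y)\,Q_{k-1}(qy)} .
$$
By Cramer's rule its coefficients have denominator $Q_k(y)$. Write $\mathsf D_{Np+N}=\mathsf B_p\mathsf D_{Np}$, where $\mathsf B_p$ is a product of $N$ factors.

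Right division shows that the coefficients of $\mathsf B_p$ have poles only near the strings of the levels $Np$ and $Np+N$. Near such a string only one of the $N$ factors is singular, namely the first or the last. Its poles are simple, and their residues are $O(\ve)$ because $Q(q^{\pm1}t)/Q'(t)=O(\ve)$. The coefficients are finite at infinity, and at $y=0$ they equal those of $\prod_k(\T-g_k)$ over the block. Hence
$$
\mathsf B_p=\T^N-1+O(\ve)
$$
uniformly in a fixed disc around $y=0$.

Let $Np<k\leq Np+N$. On the monomials $x^{\lambda_k}y^s$, the operators $\ve^{-p}\mathsf D_k$ and $\ve^{-p-1}\mathsf D_{Np+N}$ therefore act by triangular matrices with bounded entries. Both annihilate $f_k$. Their diagonal entries are
$$
\ve^{-p}\prod_{l\leq k}(g_kq^s-g_l)\qquad\mbox{and}\qquad\ve^{-p-1}\prod_{l\leq Np+N}(g_kq^s-g_l).
$$
A factor tends to zero only if $l\equiv k+s\pmod N$, and it then has order exactly $\ve$ unless $l=k+s$. So the first entry has a non-zero limit for $k<k+s\leq Np+N$, and the second has one for $k+s>Np+N$. By induction on $s$, the coefficients of $P_k$ are bounded.
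\end{proof}

\subsection*{Derivation of the formula (\ref{count})}

Let $N$ be prime. Every non-zero $u\in\mathbb C^N$ and its discrete Fourier transform satisfy
$$
|{\rm supp}\,u|+|{\rm supp}\,\hat u|\geq N+1
$$
(a consequence of Chebotarev's theorem, see \cite{Tao}). It follows that a rank one matrix $ab^T$ cannot have zero diagonal in both the standard and the Fourier basis. Indeed, the four supports would then have total size at most $2N$. Haagerup used this observation to count cyclic roots \cite{Haagerup}.

The number of points in a generic fibre of $\Phi_0$ can be computed on any open set of data. We take generic $\sigma$ and small ratios $y_i/y_{i+1}$.

\emph{The limiting system.} Put $a_i^\alpha=y_i^{-\alpha}\tilde a_i^\alpha$, $b_i^\alpha=y_i^\alpha\tilde b_i^\alpha$ and $\tilde S_i=\tilde a_i\tilde b_i^T$. Then $\sigma_i$ is the diagonal of $\tilde S_i$ in the Fourier basis. The diagonal entries $\ell_{i\alpha}$ of $L_\alpha$ satisfy
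$$
\ell_{i,\alpha-1}-\ell_{i\alpha}=\tilde S_i^{\alpha\alpha},\qquad \ell_{i,-1}=\ell_{i,N-1}+1 .
$$
Conjugate $L_\alpha$ by ${\rm diag}(y_i^{-\alpha})$. The vectors ${\bf A}^\alpha$, ${\bf B}^\alpha$ become $(\tilde a_i^\alpha)_i$, $(\tilde b_i^\alpha)_i$, and the off-diagonal entries become
$$
\frac1{1-w^N}\sum_{s=1}^Nw^s\,\tilde b_i^{\alpha+s}\,\tilde a_j^{\alpha+s},\qquad w=y_i/y_j,
$$
with upper indices taken modulo $N$. These entries are holomorphic in the ratios $y_i/y_{i+1}$ at zero. In the limit the matrix is lower triangular, with entries $-\tilde b_i^\alpha\tilde a_j^\alpha$ for $i>j$.

We first count without the second condition in (\ref{wt}). The remaining equations prescribe the Fourier diagonals of the $\tilde S_i$ and the coefficients of $\det(z-L_\alpha)$, $0\leq\alpha<N$. These are homogeneous polynomials in $(\ell_{i,N-1},\tilde S_i)$. In the limit, their vanishing forces all $\ell_{i\alpha}=0$ and both diagonals of each $\tilde S_i$ to vanish, so $\tilde S_i=0$. Hence the solutions stay bounded for small ratios and tend to solutions of the limiting system.

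Each $\chi_\alpha$ has simple roots. A solution of the limiting system therefore consists of two things. The first is a distribution of the roots of each $\chi_\alpha$ among $\ell_{1\alpha},\ldots,\ell_{n\alpha}$, that is, a labelling of the boxes in which each $i$ occurs once in each residue. The second is, for each $i$, a rank one matrix $\tilde S_i$ with both diagonals prescribed.

The entry $\tilde S_i^{\alpha\alpha}$ is zero exactly when the box of residue $\alpha$ labelled $i$ has a left neighbour labelled $i$. The rank one matrices with the prescribed standard diagonal form a union of components of dimension $N-1$. A component is specified by choosing, for each zero entry, which of $\tilde a_i^\alpha$ and $\tilde b_i^\alpha$ vanishes. For generic $\sigma$, every solution lies on only one component and is non-degenerate by Sard's theorem. So each solution of the limiting system continues to exactly one solution for small ratios.

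\emph{The second condition in (\ref{wt}).} It says that $(z-L_\alpha)^{-1}{\bf B}^\alpha$ has no pole at the exponent $e$ of any box of residue $\alpha$ that has a left neighbour. Such an $e$ is a root of both $\chi_\alpha$ and $\chi_{\alpha-1}$. By the first equality in (\ref{ratio}), ${\bf A}^{\alpha T}(z-L_\alpha)^{-1}{\bf B}^\alpha$ is regular at $e$. The residue of the resolvent has rank one, so at least one of the vectors
$$
(z-L_\alpha)^{-1}{\bf B}^\alpha,\qquad{\bf A}^{\alpha T}(z-L_\alpha)^{-1}
$$
is regular at $e$. In the triangular limit their $i$th components are
\begin{equation}\label{res}
\frac{\tilde b_i^\alpha}{z-\ell_{i\alpha}}\prod_{l<i}\frac{z-\ell_{l,\alpha-1}}{z-\ell_{l\alpha}},\qquad
\frac{\tilde a_i^\alpha}{z-\ell_{i\alpha}}\prod_{l>i}\frac{z-\ell_{l,\alpha-1}}{z-\ell_{l\alpha}} .
\end{equation}

Let the box have label $i$ and its left neighbour label $j$, so that $e=\ell_{i\alpha}=\ell_{j,\alpha-1}$. The first function in (\ref{res}) has a pole at $e$ if $j>i$, or if $j=i$ and $\tilde b_i^\alpha\neq0$. In the remaining cases the second one has a pole at $e$. A pole persists for small ratios. So the condition holds precisely when the labelling is a tableau and $\tilde b_i^\alpha=0$ whenever $\tilde S_i^{\alpha\alpha}=0$ in the limit.

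\emph{The count.} For a tableau, $N-r_i$ diagonal entries of $\tilde S_i$ vanish. So $\tilde a_i\in\mathbb C^N$ and $\tilde b_i\in\mathbb C^{r_i}$, and $\tilde S_i$ lies on the cone over the Segre variety $\mathbb P^{N-1}\times\mathbb P^{r_i-1}$. This cone has dimension $N+r_i-1$ and degree $\binom{N+r_i-2}{N-1}$. The two diagonals have the same sum, so they impose $N+r_i-1$ linear equations. These have no solutions at infinity, by the observation at the start of this subsection, and all their solutions are simple. By B\'ezout's theorem their number equals the degree. Multiplying over $i$ and summing over the tableaux gives (\ref{count}).

\begin{thebibliography}{99}\small

\bibitem{NP} F.W. Nijhoff and G.-D. Pang, \emph{A time-discretized version of the Calogero-Moser model}, Phys. Lett. A {\bf 191} (1994) 101.

\bibitem{NRK} F.W. Nijhoff, O. Ragnisco and V. Kuznetsov, \emph{Integrable time-discretisation of the Ruijsenaars-Schneider model}, Commun. Math. Phys. {\bf 176} (1996) 681.

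\bibitem{KLWZ} I. Krichever, O. Lipan, P. Wiegmann and A. Zabrodin, \emph{Quantum integrable models and discrete classical Hirota equations}, Commun. Math. Phys. {\bf 188} (1997) 267.

\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, \emph{KZ characteristic variety as the zero set of classical Calogero-Moser Hamiltonians}, SIGMA {\bf 8} (2012) 072.

\bibitem{GZZ} A. Gorsky, A. Zabrodin and A. Zotov, \emph{Spectrum of quantum transfer matrices via classical many-body systems}, JHEP {\bf 01} (2014) 070.

\bibitem{BLZZ} M. Beketov, A. Liashyk, A. Zabrodin and A. Zotov, \emph{Trigonometric version of quantum-classical duality in integrable systems}, Nucl. Phys. B {\bf 903} (2016) 150.

\bibitem{KSS} P. Koroteev, M. Shim and R. Singh, \emph{$q$-Opers and quantum/classical duality beyond type A}, arXiv:2609.04739.

\bibitem{GH} J. Gibbons and T. Hermsen, \emph{A generalisation of the Calogero-Moser system}, Physica D {\bf 11} (1984) 337.

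\bibitem{KBBT} I. Krichever, O. Babelon, E. Billey and M. Talon, \emph{Spin generalization of the Calogero-Moser system and the matrix KP equation}, Amer. Math. Soc. Transl. {\bf 170} (1995) 83.

\bibitem{Z} A. Zabrodin, \emph{Time discretization of the spin Calogero-Moser model and the semi-discrete matrix KP hierarchy}, arXiv:1806.10525.

\bibitem{PZ} V. Prokofev and A. Zabrodin, \emph{Matrix KP hierarchy and spin generalization of trigonometric Calogero-Moser hierarchy}, arXiv:1910.00434.

\bibitem{Baxter} R. Baxter, \emph{Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg chain I--III}, Ann. Phys. {\bf 76} (1973) 1, 25, 48.

\bibitem{FM} K. Fabricius and B.M. McCoy, \emph{Completing Bethe's equations at roots of unity}, J. Stat. Phys. {\bf 104} (2001) 573.

\bibitem{MLP} Y. Miao, J. Lamers and V. Pasquier, \emph{On the Q operator and the spectrum of the XXZ model at root of unity}, SciPost Phys. {\bf 11} (2021) 067.

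\bibitem{Uglov} D. Uglov, \emph{Yangian Gelfand-Zetlin bases, $gl_N$-Jack polynomials and computation of dynamical correlation functions in the spin Calogero-Sutherland model}, Commun. Math. Phys. {\bf 191} (1998) 663.

\bibitem{CLV} D. Chernyak, S. Leurent and D. Volin, \emph{Completeness of Wronskian Bethe equations for rational $gl(m|n)$ spin chains}, arXiv:2004.02865.

\bibitem{MV} E. Mukhin and A. Varchenko, \emph{Critical points of master functions and flag varieties}, Commun. Contemp. Math. {\bf 6} (2004) 111.

\bibitem{Tao} T. Tao, \emph{An uncertainty principle for cyclic groups of prime order}, Math. Res. Lett. {\bf 12} (2005) 121.

\bibitem{Haagerup} U. Haagerup, \emph{Cyclic $p$-roots of prime lengths $p$ and related complex Hadamard matrices}, arXiv:0803.2629.

\end{thebibliography}

\end{document}
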